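\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\hs}[1]{\left\| #1 \right\|_{c_2}}

\begin{document}

\title[Symmetric approximation without diagonalization]
{Symmetric approximation of frames and bases without diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank, Paulsen and Tiballi on the best
approximation of a frame by weakly similar normalized tight frames. Two
algebraic identities give an exact formula for the error. The Hilbert-Schmidt
criterion, the minimum and its uniqueness are all read off from this formula.
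\end{abstract}
\maketitle

Finitely many linearly independent vectors $f_1,\dots,f_n$ of a Hilbert space
$H$ have exactly one nearest orthonormal system in the sense of least squares.
It is the symmetric orthogonalization of P.-O.~L\"owdin \cite{Loew}, whose
extremal property was shown by B.~C.~Carlson and J.~M.~Keller \cite{CK}. In the
language of matrices, the unitary factor of the polar decomposition is a best
unitary approximant, as K.~Fan and A.~J.~Hoffman \cite{FH} proved for all
unitarily invariant norms. Versions for operators are due, among others, to
M.~Choda and H.~Choda \cite{Cho} for finite factors, to J.~G.~Aiken,
J.~A.~Erdos and J.~A.~Goldstein \cite{AEG} for Schatten norms, and to
P.~G.~Dodds and T.~K.-Y.~Dodds \cite{DD} for semifinite von Neumann algebras.

\smallskip
M.~Frank, V.~I.~Paulsen and T.~R.~Tiballi settled the corresponding problem for
a frame $\{f_j\}$ of a closed subspace of $H$. Let $F:l_2\to H$ send the standard
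basis vector $e_j$ to $f_j$, let $F=W|F|$ be the polar decomposition, and put
$P=W^*W$. Their main theorem, \cite[Th.~2.3]{FPT}, says that
$\sum_j\|\mu_j-f_j\|^2$ is finite for some normalized tight frame $\{\mu_j\}$
weakly similar to $\{f_j\}$ exactly when $P-|F|$ is Hilbert-Schmidt, and that
$\mu_j=We_j$ is then the only minimizer. Their proof uses compactness and the
spectral theorem to find an eigenbasis of $|F|$. It transfers the sum to that
basis, estimates each term by the Cauchy-Schwarz inequality, and then examines
the case of equality. Later J.~Antezana and E.~Chiumiento \cite{AC}, for finite
frames, and E.~Chiumiento \cite{Chi}, in general, solved the problem without the
assumption of weak similarity. The results of \cite{Chi} contain the theorem.
They also rest on an eigenbasis of $|F|$, and in addition on the
Lidskii-Mirsky-Wielandt theorem and on the index of a pair of projections. For
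the related problem on Gabor frames see \cite{JS,Han}.

\smallskip
Our aim is a proof that needs no compactness, no eigenvectors and no estimates.
The competing frames are the families $\{Ge_j\}$ with $G^*G=P$, and we write
this one equation in two ways:
\begin{align}
  W^*(G-W)+(G-W)^*W &= -(G-W)^*(G-W), \label{id1}\\
  G^*(G-F)+(G-F)^*F &= (P-|F|)(I+|F|). \label{id2}
\end{align}
If $G-F$ is Hilbert-Schmidt, then so is $P-|F|$, by (\ref{id2}). We may
therefore expand the squared norm of $G-F=W(P-|F|)+(G-W)$, and (\ref{id1}) turns
the expansion into
\begin{equation} \label{main}
  \hs{G-F}^2=\hs{P-|F|}^2+\hs{(G-W)|F|^{1/2}}^2 .
\end{equation}
The theorem follows at once.

Both steps have precedents. For matrices, the expansion around the polar factor
by means of (\ref{id1}) is a known device, which we recall from a note of
W.~Kahan \cite{Kah}. The left side of (\ref{id2}) is used in the proof of
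\cite[Lemma~2.6]{Chi}, and a variant of it in \cite{FPT}, to get compactness on
the way to an eigenbasis. The factorization on its right side occurs, with $I$
in place of $P$, in \cite[Ex.~3.2]{FPT}. Our contribution is the observation
that (\ref{id2}) by itself supplies all the convergence the matrix computation
needs, so that the spectral argument can be dropped.

\smallskip
Section one fixes the notation and carries out the expansion, which settles the
finite case. Section two completes the proof of the main theorem. Section three
is a supplement: it derives the theorem of \cite{FPT} on symmetric
orthogonalization from (\ref{main}), without the Fredholm index. Results of
\cite{FPT,Chi} are numbered as in the arXiv versions, and none of them is used
in our proofs.

\section{Symmetric approximation of finite frames}

Let $\mathbb J$ be an index set, finite or not, and let $\{e_j\}$ be the
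standard basis of $l_2=l_2(\mathbb J)$. A family $\{f_j\}_{j\in\mathbb J}$ in a
closed subspace $K\subseteq H$ is a {\it frame} of $K$ if, for some $C,C'>0$,
\[
  C\|x\|^2\le\sum_j|\langle x,f_j\rangle|^2\le C'\|x\|^2 \qquad (x\in K).
\]
It is {\it normalized tight} if one can take $C=C'=1$. Frames $\{f_j\}$ of $K$
and $\{\mu_j\}$ of $L$ are {\it weakly similar} if $\mu_j=Tf_j$ for a bounded
invertible $T:K\to L$ and all $j$, and {\it similar} if moreover $K=L$.

\begin{definition}
  A {\it symmetric approximation} of a frame $\{f_j\}$ is a minimizer, with
  finite value, of $\sum_j\|\mu_j-f_j\|^2$ over all normalized tight frames
  $\{\mu_j\}$ of closed subspaces of $H$ that are weakly similar to $\{f_j\}$.
\end{definition}

We recall the usual translation into operators. The frame inequalities say that
$Fe_j=f_j$ defines a bounded operator $F:l_2\to H$ with range $K$, and the frame
is normalized tight exactly when $F$ is a partial isometry. Two frames with
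operators $F$ and $G$ are weakly similar exactly when $\ker F=\ker G$. Indeed,
$G=TF$ forces equal kernels. Conversely, if the kernels are equal, then $F$ and
$G$ restrict to isomorphisms of $(\ker F)^\perp$ onto $K$ and $L$, and we can
take $T=GF^{-1}$.

For any bounded $F:l_2\to H$ write $F=W|F|$ for the polar decomposition. Then
$P=W^*W$ is the projection of $l_2$ onto
$(\ker F)^\perp=\overline{\ran}\,|F|=\overline{\ran}\,F^*F$, and
$\ran W=\overline{\ran}\,F$. So the frames admitted in the definition are
precisely the families
\[
  \mu_j=Ge_j,\qquad\text{where } G:l_2\to H \text{ satisfies } G^*G=P,
\]
and $G=W$ gives one of them. The quantity to be minimized is $\hs{G-F}^2$, where
$\hs{X}^2=\sum_j\|Xe_j\|^2=\tr(X^*X)$. Since $W-F=W(P-|F|)$ and $W$ is isometric
on $\ran P$, we have
\begin{equation} \label{value}
  \hs{W-F}=\hs{P-|F|},
\end{equation}
whether these norms are finite or not.

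We use only the basic rules for Hilbert-Schmidt operators,
cf.~\cite[Sect.~VI.6]{RS}. They form a linear space that is stable under
multiplication by bounded operators, and $\hs{X^*}=\hs{X}$. For two of them
$\tr(XY)=\tr(YX)$, both sides being the absolutely convergent sum
$\sum_{i,j}x_{ij}y_{ji}$ formed from the matrix entries.

\begin{lemma} \label{expand}
  Let $F$ be bounded and $G^*G=P$. If $P-|F|$ and $G-W$ are Hilbert-Schmidt,
  then {\rm (\ref{main})} holds. Its last term vanishes only for $G=W$.
\end{lemma}

\begin{proof}
  Put $S=P-|F|$ and $D=G-W$, so that $G-F=WS+D$ and $DP=D$. The equation
  $(W+D)^*(W+D)=W^*W$ gives $W^*D+D^*W=-D^*D$, which is (\ref{id1}). Hence
  \begin{align*}
    \hs{G-F}^2 &= \hs{WS}^2+\tr\bigl((W^*D+D^*W)S\bigr)+\tr(D^*D)\\
               &= \hs{S}^2+\tr\bigl(D^*D(I-S)\bigr).
  \end{align*}
  As $D(I-S)=D|F|$, the last trace equals
  $\tr(D|F|D^*)=\hs{D|F|^{1/2}}^2$. If it is zero, then $D$ vanishes on
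  $\overline{\ran}\,|F|=\ran P$, and so $D=DP=0$.
\end{proof}

\begin{theorem}[{\cite[Th.~1.3]{FPT}}] \label{th-fin}
  Let $\{f_j\}_1^n$ be a frame of $K\subseteq H$ and let $N=\dim\ker F$. Every
  normalized tight frame $\{\mu_j\}_1^n$ weakly similar to it satisfies
  \[
    \sum_{j=1}^n\|\mu_j-f_j\|^2\ge\sum_{j=1}^n\|We_j-f_j\|^2=\hs{I-|F|}^2-N,
  \]
  with equality exactly when $\mu_j=We_j$ for all $j$.
\end{theorem}

\begin{proof}
  Here $l_2$ is finite-dimensional, so Lemma \ref{expand} applies to every $G$
  with $G^*G=P$. It remains to use (\ref{value}) and the equality
  \begin{equation} \label{kernel}
    \hs{I-|F|}^2=\hs{P-|F|}^2+\hs{I-P}^2=\hs{P-|F|}^2+\dim\ker F ,
  \end{equation}
  which holds in any dimension because $P-|F|$ and $I-P$ have orthogonal ranges.
\end{proof}

\section{Symmetric approximation of infinite frames}

For infinite frames the hypotheses of Lemma \ref{expand} are no longer
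automatic.

\begin{example}
  Let $f_j=(1+1/j)e_j$ in $H=l_2(\mathbb N)$, so that $W=P=I$. The operator
  $P-|F|$ is Hilbert-Schmidt, though not of trace class. For $G=-I$ neither
  $G-W$ nor $G-F$ is Hilbert-Schmidt. For $G=I$ the norm $\hs{G-F}$ is finite,
  but all three terms of the customary expansion
  $\hs{G}^2-2\,{\rm Re}\tr(G^*F)+\hs{F}^2$ are infinite. This is the reason for
  expanding around $W$.
\end{example}

The hypotheses do hold whenever the sum to be minimized is finite.

\begin{lemma} \label{finite}
  Let $F$ be bounded and $G^*G=P$. If $G-F$ is Hilbert-Schmidt, then so are
  $P-|F|$ and $G-W$.
\end{lemma}

\begin{proof}
  We have
  \[
    (P-|F|)(I+|F|)=P-|F|^2=G^*G-F^*F=G^*(G-F)+(G-F)^*F ,
  \]
  which is (\ref{id2}). The last expression is Hilbert-Schmidt, and $I+|F|\ge I$
  is invertible. So $P-|F|$ is Hilbert-Schmidt, and then so is
  $G-W=(G-F)-W(P-|F|)$.
\end{proof}

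\begin{theorem}[{\cite[Th.~2.3]{FPT}}] \label{th-main}
  Let $\{f_j\}$ be a frame of a closed subspace $K\subseteq H$, and let
  $\{\mu_j\}$ range over the normalized tight frames of closed subspaces of $H$
  that are weakly similar to it. The sum $\sum_j\|\mu_j-f_j\|^2$ is finite for
  some $\{\mu_j\}$ if and only if $P-|F|$ is Hilbert-Schmidt. In that case every
  $\{\mu_j\}$ satisfies
  \[
    \sum_j\|\mu_j-f_j\|^2\ge\sum_j\|We_j-f_j\|^2=\hs{P-|F|}^2 ,
  \]
  with equality exactly when $\mu_j=We_j$ for all $j$.

  Thus a symmetric approximation exists if and only if $P-|F|$ is
  Hilbert-Schmidt. It is then unique, it is a normalized tight frame of $K$
  itself, and it is similar to $\{f_j\}$.
\end{theorem}

\begin{proof}
  By (\ref{value}) the choice $\mu_j=We_j$ gives the sum $\hs{P-|F|}^2$. If any
  choice $\mu_j=Ge_j$ gives a finite sum, then by Lemmas \ref{finite} and
  \ref{expand} the operator $P-|F|$ is Hilbert-Schmidt and
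  \[
    \sum_j\|\mu_j-f_j\|^2=\hs{P-|F|}^2+\hs{(G-W)|F|^{1/2}}^2 ,
  \]
  where the last term is strictly positive unless $G=W$. This proves the
  criterion, the inequality and the case of equality. Finally, $\ran W=K$, so
  the weak similarity of $\{We_j\}$ and $\{f_j\}$ is a similarity.
\end{proof}

Since the remainder is explicit, we also see that almost minimizing frames are
close to the minimizer. For estimates of this kind for matrices see \cite{Li}.

\begin{corollary}
  Let $C$ be a lower frame bound of $\{f_j\}$ and let $P-|F|$ be
  Hilbert-Schmidt. Every $\{\mu_j\}$ as in Theorem \ref{th-main} satisfies
  \[
    \sum_j\|\mu_j-f_j\|^2\ge\sum_j\|We_j-f_j\|^2+\sqrt C\,\sum_j\|\mu_j-We_j\|^2 .
  \]
\end{corollary}

\begin{proof}
  We may assume that the left side is finite. From $FF^*\ge C\,WW^*$ we get
  $|F|^2=W^*FF^*W\ge CP$, and so $|F|\ge\sqrt C\,P$. With $D=G-W$ the last term
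  of (\ref{main}) is therefore $\tr(D|F|D^*)\ge\sqrt C\,\tr(DD^*)$.
\end{proof}

By \cite[Th.~2.1]{Chi} the Hilbert-Schmidt criterion remains true without weak
similarity. A factorization proves this as well. Let $G$ be any partial isometry
with $G-F$ Hilbert-Schmidt. Since $G-GG^*G=0$, the operator $F-FF^*F$ is
Hilbert-Schmidt, and hence so is
\[
  W^*(F-FF^*F)=(P-|F|)\,|F|\,(I+|F|).
\]
For a frame, $|F|(I+|F|)$ is invertible on $\ran P$, while $P-|F|$ vanishes on
$\ker P$. So $P-|F|$ is Hilbert-Schmidt.

\section{Symmetric orthogonalization of infinite families}

Now let $\{f_j\}$ be any family in $H$ for which $Fe_j=f_j$ defines a bounded
operator. In \cite{FPT} the family is assumed to be linearly independent, but we
shall not need this.

\begin{definition}
  A {\it symmetric orthogonalization} of $\{f_j\}$ is a minimizer, with finite
  value, of $\sum_j\|\mu_j-f_j\|^2$ over all orthonormal families $\{\mu_j\}$
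  in $H$.
\end{definition}

The orthonormal families are the families $\{Ge_j\}$ with $G^*G=I$.

\begin{proposition} \label{prop-iso}
  If $G$ is an isometry and $G-F$ is Hilbert-Schmidt, then $I-|F|$ and $G-W$ are
  Hilbert-Schmidt, and
  \[
    \hs{G-F}^2=\hs{I-|F|}^2+\hs{(GP-W)|F|^{1/2}}^2 .
  \]
  The last term vanishes exactly when $GP=W$.
\end{proposition}

\begin{proof}
  Splitting $l_2$ into $\ran P$ and $\ker F$ gives
  $\hs{G-F}^2=\hs{GP-F}^2+\dim\ker F$. Since $(GP)^*GP=P$, Lemmas \ref{finite}
  and \ref{expand} apply to $GP$, and (\ref{kernel}) yields the formula. In
  particular $I-|F|$ is Hilbert-Schmidt, and so is $G-W=(G-F)-W(I-|F|)$.
\end{proof}

\begin{theorem}[{cf.~\cite[Th.~3.6]{FPT}}]
  Let $I-|F|$ be Hilbert-Schmidt. Then $\ran F=\ran W$, and $\{f_j\}$ has a
  symmetric orthogonalization if and only if
  \[
    \dim\ker F\le\dim(\ran F)^\perp .
  \]
  The symmetric orthogonalizations are precisely the families $\{(V+W)e_j\}$,
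  where $V$ is a partial isometry with initial space $\ker F$ and with range
  orthogonal to $\ran F$. If $\{\nu_j\}$ is one of them, the following are
  equivalent: it is the only one; $\ker F=\{0\}$; $\{\nu_j\}$ and $\{f_j\}$ have
  the same closed span; $\{f_j\}$ is a Riesz basis of its closed span.
\end{theorem}

\begin{proof}
  As a compact perturbation of $I$, the operator $|F|$ has closed range. Hence
  $\ran|F|=\ran P$ and $\ran F=\ran W$. By (\ref{kernel}) the number
  $N=\dim\ker F$ is finite.

  Suppose that $G-F$ is Hilbert-Schmidt for some isometry $G$. Then $D=G-W$ is
  Hilbert-Schmidt by Proposition \ref{prop-iso}. The two summands of
  $D^*G=(I-P)-W^*D$ have orthogonal ranges. With $Q=WW^*$, the same is true for
  $D=WW^*D+(I-Q)G$. Therefore
  \[
    N+\hs{W^*D}^2=\hs{D^*G}^2\le\hs{D}^2=\hs{W^*D}^2+\hs{(I-Q)G}^2 ,
  \]
  and so $N\le\hs{I-Q}^2=\dim(\ran F)^\perp$.

  Conversely, this inequality ensures that partial isometries $V$ as in the
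  statement exist. The operators $V+W$ are exactly the isometries $G$ with
  $GP=W$, as one sees by putting $V=G(I-P)$. For these, $G-F=G(I-|F|)$ has the
  finite norm $\hs{I-|F|}$. For every other isometry the norm is strictly larger,
  by Proposition \ref{prop-iso}. This identifies the minimizers.

  If $N=0$, then $V=0$. The minimizer is unique and spans $\ran F$, and $F$ is an
  isomorphism onto its range, which means that $\{f_j\}$ is a Riesz basis of
  $\ran F$. If $N>0$, then $V+W$ and $-V+W$ are different minimizers whose ranges
  properly contain $\ran F$, and $\{f_j\}$ is not a Riesz basis because $F$ is
  not injective.
\end{proof}

In \cite[Th.~3.6]{FPT} the last of the four conditions is worded as the frame
property of $\{f_j\}$. It has to be read as the Riesz basis property: since
$\ran F$ is closed, $\{f_j\}$ is a frame of its closed span also when
$\ker F\ne\{0\}$.

\end{document}
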